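\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\Prob}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\nnu}{\boldsymbol\nu}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\etaL}{\eta_{\mathcal L}}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfx}{\mathsf x}
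\newcommand{\sfy}{\mathsf y}
\newcommand{\sfu}{\mathsf u}
\newcommand{\ev}{\mathfrak e}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ArcLip}{\mathrm{ArcLip}}
\newcommand{\ABV}{\mathsf{ABV}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\spt}{spt}
\newcommand{\STEP}[1]{\par\smallskip\noindent\underline{\emph{Step #1}}}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{\emph{#1.}}}

\begin{document}

\title[Superposition with singular flux: a short proof]
{A short proof of the superposition principle for the continuity equation
with singular flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superposition principle describes a nonnegative solution $\mu$ of the
continuity equation as an average of trajectories. Almi, Rossi and Savar\'e
extended it to fluxes $\nnu$ whose singular part with respect to $\mu$ is
minimal. They represent the pair $(\mu,\nnu)$ by Lipschitz curves in
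space-time, and by BV curves that carry their jump transitions.

We give a short, self-contained proof of both representations. It rests on a
one-sided estimate: if $\ww$ is a bounded Borel field and $\Div(\ww\varrho)$ is
a probability measure, then one can launch integral curves of $\ww$ from that
measure so that their occupation measure does not exceed $\varrho$. For smooth
data this is one integration by parts, and the inequality survives the removal
of a mollification. Minimality then turns it into an equality. The proof uses
neither the classical superposition principle, nor a decomposition theorem for
currents, nor an auxiliary evolution equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\mu_t)_{t\ge0}$ be a narrowly continuous curve of probability measures on
$\R^d$, and suppose that $\mu=\Leb\otimes\mu_t$ solves
\begin{equation}\label{eq:CE}
 \partial_t\mu+\dive\nnu=0
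\end{equation}
with $\nnu=\boldsymbol b\mu$ for a $\mu$-integrable field $\boldsymbol b$. By
Ambrosio's superposition principle \cite{Amb04}, \cite[Sec.~8.2]{AGS08},
$\mu_t$ is the law at time $t$ of a random solution of
$\dot\gamma=\boldsymbol b(t,\gamma)$. This passage from an Eulerian to a
Lagrangian description has metric counterparts \cite{Lis07,ST17}, and it is
closely tied to Smirnov's decomposition of normal one-dimensional currents
\cite{Smi93}.

\heading{The continuity equation with singular flux}
The condition $\nnu\ll\mu$ is too restrictive for curves of bounded variation,
or even Lipschitz curves, in the Wasserstein space $(\Prob_1(\R^d),W_1)$.
Abedi, Li and Schultz \cite{ALS24} lifted such curves to measures on BV paths.
Almi, Rossi and Savar\'e \cite{ARS25} characterized them by \eqref{eq:CE} with
a general vector measure $\nnu$, and proved a superposition principle that
recovers a \emph{prescribed} flux together with $\mu$.

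Their result \cite[Thm.~5.1]{ARS25} can be described as follows. Assume that
the singular part of $\nnu$ is \emph{minimal}, that is, no divergence-free
portion can be removed from it. Let
$(\mu,\nnu)=\ww\,|(\mu,\nnu)|$ be the polar decomposition. Then there is a
probability measure $\eta$ on unit-speed curves $\sfy=(\sft,\sfx)$ in
space-time, which start on $\{t=0\}$, solve $\sfy'=\ww(\sfy)$, and satisfy
$\sft(s)\uparrow+\infty$, such that
\begin{equation}\label{eq:intro}
 (\mu,\nnu)=\int\sfy_\sharp(\sfy'\Leb)\dd\eta(\sfy),\qquad
 |(\mu,\nnu)|=\int\sfy_\sharp\Leb\dd\eta(\sfy).
\end{equation}
From this they derive a representation by \emph{augmented} BV curves of the
physical time \cite[Thm.~6.5]{ARS25}.

The proof in \cite{ARS25} first lifts $(\mu,\nnu)$ to a solution of a
continuity equation with one more variable. The lifting involves the flow of
the unbounded mollified velocity $\nnu^\eps/\mu^\eps$, a time change, a tail
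estimate, and a lemma on limits of push-forwards under non-proper maps, for
which the norm has to be strictly convex. The classical superposition principle
is then applied on consecutive intervals, and the resulting measures are glued.
General norms and parametrizations are reached by a measurable rescaling of the
paths.

We know of no other written proof. The recent paper \cite{ALS26} reproves the
characterization of BV curves and constructs fluxes from path measures, which
is the opposite direction. One could also start from the decomposition of
locally normal currents in \cite{ARV25}, but this moves the work into that
theorem and into the results of Paolini and Stepanov \cite{PS12,PS13} on which
it is built.

\heading{Overview of the proof}
We never try to show that the approximating curves represent the approximating
measures exactly. We only prove an upper bound, in three moves.
\begin{enumerate}
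\item Writing $(\mu,\nnu)=\ww\varrho$, the Cauchy problem for \eqref{eq:CE}
becomes the stationary equation $\Div(\ww\varrho)=\alpha$ in $\R^{d+1}$, with
the nonnegative source $\alpha=\delta_0\otimes\mu_0$.
\item For any equation of this form, \textsl{\bfseries
Proposition~\ref{p:key}} gives a random integral curve of $\ww$, with initial
law $\alpha$, whose \emph{occupation measure}
$m_\eta=\int\sfy_\sharp\Leb\dd\eta$ satisfies $m_\eta\le\varrho$.
\item The measure $\ww m_\eta$ is then a portion of $(\mu,\nnu)$ that solves
the same Cauchy problem. By minimality it is all of $(\mu,\nnu)$.
\end{enumerate}
This proves \textsl{\bfseries Theorem~\ref{t:main}}, which is
\cite[Thm.~5.1]{ARS25}, for all norms and all admissible parametrizations at
once. Beyond basic measure theory, the only tools are the flow of a bounded
smooth vector field and the theorems of Ascoli--Arzel\`a and Prokhorov. The
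solution of the augmented equation \cite[Thm.~4.7]{ARS25} comes out as a
corollary. The BV representation, \textsl{\bfseries Theorem~\ref{t:BV}},
follows by a change of variable along each curve. The characterization of BV
curves in \cite[Thm.~3.4]{ARS25} is a separate result, which we neither use nor
reprove.

\heading{Origin of the ingredients}
The space-time reading of \eqref{eq:CE} appears in \cite{Bon17,ARS25}, and the
use of minimality to rule out a loss of flux is taken from \cite{ARS25}.
Following the flow of a quotient of mollified measures, and then using the
compactness of Lipschitz paths, is Smirnov's method for divergence-free
measures \cite{Smi93}; see \cite{RW24} for a streamlined account. There one
starts the flow from an invariant measure and applies Liouville's theorem. We
start it from the source and obtain an inequality, which is a deterministic
case of the classical fact that an excessive measure dominates its potential
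part (see, e.g., \cite{GG84}). The identification of the limit curves through
continuous approximations of the field is borrowed from the proof of
\cite[Thm.~8.2.1]{AGS08}.

The closest relative of Proposition~\ref{p:key} is Santambrogio's proof of
Smirnov's theorem \cite{San14}, which also settles for an upper bound on a
traffic intensity and lets the cycles take care of themselves. It treats finite
measures on a compact domain, with a source and a sink, by the Dacorogna--Moser
flow and a reparametrization. Our contribution is the observation that without
a sink the autonomous flow suffices, and that the resulting inequality already
implies the theorems of \cite{ARS25} stated above.

\medskip
\noindent\textbf{Plan of the paper.}
\begin{itemize}
\item[-] Section~\ref{s:prelim} collects the definitions and puts minimality
in the form that we need.
\item[-] Section~\ref{s:key} proves the bound on the occupation measure.
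\item[-] Section~\ref{s:main} deduces the parametrized superposition
principle and two of its consequences.
\item[-] Section~\ref{s:BV} passes to BV curves.
\end{itemize}

\section{Notation and preliminary results}\label{s:prelim}

We set $\I:=[0,+\infty)$ and write $\Leb$ for the Lebesgue measure on $\I$. The
space $\R^n$ carries an arbitrary norm $\|\cdot\|$, which defines the open
balls $B_R$ centered at $0$ and the total variation $|\cdot|$ of vector
measures. Thus $|\ww\varrho|=\|\ww\|\varrho$ if $\varrho\ge0$. Points of
$\R^{d+1}$ are written $z=(t,x)$, and $\R^d$ has the norm $\|x\|:=\|(0,x)\|$.
The operators $\nabla$ and $\Div$ act on all variables, while $\mathrm D$ and
$\dive$ act on $x$ only. Measures and fields on $\R^{d+1}_+:=\I\times\R^d$ are
extended by zero to $\R^{d+1}$, and $Q_T:=[0,T]\times\R^d$.

\subsection{Spaces of curves and occupation measures}
Let $\Lip_k=\Lip_k(\I;\R^n)$ be the Polish space of $k$-Lipschitz curves, with
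the topology of locally uniform convergence. We use the evaluation maps
$\ev(s,\sfy):=\ev_s(\sfy):=\sfy(s)$. We regard $\sfy'(s)$ as a Borel function
of $(s,\sfy)$, by taking the componentwise upper limit of
$j(\sfy(s+1/j)-\sfy(s))$ as $j\to\infty$. For $n=d+1$ we write
$\sfy=(\sft,\sfx)$ and consider the Borel sets
\begin{align*}
 \Lip_k^\uparrow&:=\{\sfy\in\Lip_k:\ \sft(0)=0,\ \sft\text{ is nondecreasing
 and unbounded}\},\\
 \ArcLip&:=\{\sfy\in\Lip_1^\uparrow:\ \|\sfy'\|=1\text{ a.e.~in }\I\}.
\end{align*}

For $\eta\in\Prob(\Lip_k)$ put $\etaL:=\Leb\otimes\eta$. The \emph{occupation
measure} of $\eta$ is $m_\eta:=\ev_\sharp\etaL$, so that
\[
 \int f\dd m_\eta=\int\!\!\int_0^\infty f(\sfy(s))\dd s\dd\eta(\sfy)
 \qquad\text{for every Borel }f\ge0.
\]
In particular, a property that holds $m_\eta$-a.e.\ holds at the point
$\sfy(s)$ for $\etaL$-a.a.\ $(s,\sfy)$.

An \emph{integral curve} of a bounded Borel field $\ww$ is a Lipschitz curve
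with $\sfy'=\ww(\sfy)$ a.e.\ in $\I$. If $\eta$ is concentrated on such curves
and $m_\eta$ is locally finite, then $\sfy'=\ww\circ\ev$ holds $\etaL$-a.e.,
and therefore
\begin{equation}\label{eq:push}
 \ev_\sharp(\sfy'\etaL)=\ww\,m_\eta,\qquad
 \ev_\sharp(\|\sfy'\|\etaL)=\|\ww\|\,m_\eta=|\ww\,m_\eta|.
\end{equation}

\subsection{Minimal solutions}
The following notions are those of \cite[Defs.~2.1, 2.3, 3.1, 3.2]{ARS25}. For
vector measures, $\boldsymbol\zeta\prec\boldsymbol\xi$ means that
$\boldsymbol\zeta=\lambda\boldsymbol\xi$ for a Borel function $\lambda$ with
values in $[0,1]$.

\begin{definition}\label{d:sol}
Let $\mu_0\in\Prob_1(\R^d)$ be a probability measure with finite first moment.
A pair of Radon measures $(\mu,\nnu)$ on $\R^{d+1}_+$, with $\mu\ge0$ and
$\nnu$ valued in $\R^d$, is a \emph{$\Prob_1$-solution} of \eqref{eq:CE} with
initial datum $\mu_0$ if $|\nnu|(Q_T)<\infty$ for all $T>0$ and
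\begin{equation}\label{eq:weak}
 \int\partial_t\varphi\dd\mu+\int\mathrm D\varphi\cdot\mathrm d\nnu
 =-\int\varphi(0,x)\dd\mu_0(x)
 \qquad\text{for all }\varphi\in\mathrm C^1_c(\R^{d+1}).
\end{equation}
Equation \eqref{eq:weak} says that $\Div(\mu,\nnu)=\delta_0\otimes\mu_0$ in
$\R^{d+1}$. Let $\nnu=\nnu^a+\nnu^\perp$ with $\nnu^a\ll\mu$ and
$\nnu^\perp\perp\mu$. The solution is \emph{minimal} if
\[
 \boldsymbol\zeta\prec\nnu^\perp\ \text{ and }\
 \dive\boldsymbol\zeta=\dive\nnu^\perp\text{ in }\R^{d+1}
 \quad\Longrightarrow\quad\boldsymbol\zeta=\nnu^\perp.
\]
A \emph{minimal pair induced} by a $\Prob_1$-solution $(\mu,\nnu)$ is a minimal
$\Prob_1$-solution, with the same initial datum, of the form
$(\mu,\bar\nnu)=\theta(\mu,\nnu)$, where $\theta$ is Borel, $0\le\theta\le1$,
and $\theta=1$ $\mu$-a.e.
\end{definition}

\begin{lemma}\label{l:min}
Every $\Prob_1$-solution $(\mu,\nnu)$ satisfies $\mu(Q_T)=T$ for all $T>0$. If
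it is minimal, and $\lambda(\mu,\nnu)$ also satisfies \eqref{eq:weak} for some
Borel function $\lambda$ with values in $[0,1]$, then $\lambda=1$
$|(\mu,\nnu)|$-a.e.
\end{lemma}

\begin{proof}
Let $0\le f\in\mathrm C_c(\R)$, and choose $\zeta\in\mathrm C^1_c(\R)$ with
$\zeta(t)=\int_t^\infty f$ for $t\ge0$. Let $\chi\in\mathrm C^1_c(\R^d)$ be
radially nonincreasing with $\chi(0)=1$. Testing \eqref{eq:weak} with
$\zeta(t)\chi(x/R)$ gives
\[
 \int f(t)\chi(x/R)\dd\mu=\zeta(0)\int\chi(x/R)\dd\mu_0
 +\frac1R\int\zeta(t)\,\mathrm D\chi(x/R)\cdot\mathrm d\nnu .
\]
As $R\uparrow\infty$ we get $\int f(t)\dd\mu=\int_0^\infty f$, by monotone
convergence and $|\nnu|(Q_T)<\infty$. Hence $\mu(Q_T)=T$.

The same identity holds for the $\Prob_1$-solution $\lambda(\mu,\nnu)$, so
$\lambda=1$ $\mu$-a.e.\ and $\lambda\nnu^a=\nnu^a$. Subtracting the two
equations leaves $\dive(\lambda\nnu^\perp)=\dive\nnu^\perp$, and minimality
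gives $\lambda\nnu^\perp=\nnu^\perp$.
\end{proof}

\section{The stationary equation with a nonnegative source}\label{s:key}

This section contains the only approximation argument of the paper. No
coordinate is singled out as time, and minimality plays no role.

\begin{proposition}\label{p:key}
Let $\varrho\ge0$ be a Radon measure on $\R^n$, and let
$\ww\colon\R^n\to\R^n$ be a bounded Borel field with $\|\ww\|\le k$
$\varrho$-a.e. Suppose that
\[
 \Div(\ww\varrho)=\alpha\in\Prob(\R^n)
\]
in the sense of distributions. Then there exists $\eta\in\Prob(\Lip_k)$,
concentrated on integral curves of $\ww$, such that
\[
 (\ev_0)_\sharp\eta=\alpha\qquad\text{and}\qquad m_\eta\le\varrho.
\]
\end{proposition}

\begin{proof}
For $0<\eps<1$ let $\kappa_\eps$ be a smooth probability density supported in
$B_\eps$, and set
\[
 \varrho_\eps:=\varrho*\kappa_\eps+\eps,\qquad
 \ww_\eps:=\frac{(\ww\varrho)*\kappa_\eps}{\varrho_\eps},\qquad
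 \alpha_\eps:=\alpha*\kappa_\eps .
\]
These functions are smooth, $\|\ww_\eps\|\le k$, and
$\Div(\ww_\eps\varrho_\eps)=\alpha_\eps$. In particular $\ww_\eps$ has a global
smooth flow $(Y_s)_{s\in\R}$. Let $\eta_\eps\in\Prob(\Lip_k)$ be the law of the
curve $s\mapsto Y_s(z)$ when $z$ has density $\alpha_\eps$.

\STEP{1: the bound for smooth data.}
Fix $0\le\phi\in\mathrm C^1_c(\R^n)$ and $S>0$, and put
\[
 \psi(z):=\int_0^S\phi(Y_s(z))\dd s .
\]
Then $\psi\in\mathrm C^1_c(\R^n)$, since $\psi$ vanishes at distance greater
than $kS$ from $\spt\phi$. Differentiating
$\psi(Y_h(z))=\int_h^{S+h}\phi(Y_s(z))\dd s$ at $h=0$ gives
$-\ww_\eps\cdot\nabla\psi=\phi-\phi\circ Y_S\le\phi$. Therefore
\begin{equation}\label{eq:key}
 \int\!\!\int_0^S\phi(\sfy(s))\dd s\dd\eta_\eps(\sfy)
 =\int\psi\,\alpha_\eps\dd z
 =-\int(\ww_\eps\cdot\nabla\psi)\,\varrho_\eps\dd z
 \le\int\phi\,\varrho_\eps\dd z .
\end{equation}
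Letting $S\uparrow\infty$, we obtain $m_{\eta_\eps}\le\varrho_\eps\dd z$.

\STEP{2: passage to the limit.}
The initial laws $\alpha_\eps\dd z$ are uniformly tight and converge narrowly
to $\alpha$. The $k$-Lipschitz curves starting in a given compact set form a
compact set, by the Ascoli--Arzel\`a theorem. Hence $(\eta_\eps)_\eps$ is
tight. By Prokhorov's theorem, $\eta_\eps\to\eta$ narrowly in $\Prob(\Lip_k)$
along a sequence $\eps\downarrow0$, and $(\ev_0)_\sharp\eta=\alpha$. The inner
integral on the left of \eqref{eq:key} is a bounded continuous function of
$\sfy$, and the right-hand side tends to $\int\phi\dd\varrho$. Letting first
$\eps\downarrow0$ and then $S\uparrow\infty$ yields $m_\eta\le\varrho$.

\STEP{3: the limit curves are integral curves.}
Fix $R,S>0$ and let $B:=B_{R+kS}$, $B':=B_{R+kS+1}$. For a bounded Borel field
$g$ define
\[
 F_g(\sfy):=\mathbf 1_{B_R}(\sfy(0))\,
 \Big\|\sfy(S)-\sfy(0)-\int_0^Sg(\sfy(s))\dd s\Big\| .
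\]
A curve in $\Lip_k$ that starts in $B_R$ stays in $B$ up to time $S$. Since
$F_{\ww_\eps}=0$ $\eta_\eps$-a.e., the bounds of Steps 1 and 2 give
\begin{equation}\label{eq:F}
 \int F_g\dd\eta_\eps\le\int_B\|\ww_\eps-g\|\varrho_\eps\dd z,
 \qquad
 \int F_{\ww}\dd\eta\le\int F_g\dd\eta+\int_B\|\ww-g\|\dd\varrho .
\end{equation}
Now let $g\in\mathrm C_c(\R^n;\R^n)$, with modulus of continuity $\omega$. From
\[
 (\ww_\eps(z)-g(z))\,\varrho_\eps(z)
 =\int(\ww(z')-g(z))\,\kappa_\eps(z-z')\dd\varrho(z')-\eps g(z)
\]
and Fubini's theorem we infer
\[
 \int_B\|\ww_\eps-g\|\varrho_\eps\dd z
 \le\int_{B'}\|\ww-g\|\dd\varrho+\omega(\eps)\varrho(B')+\eps\int\|g\|\dd z .
\]
For such $g$ the function $F_g$ is nonnegative and lower semicontinuous, so
$\int F_g\dd\eta\le\liminf_\eps\int F_g\dd\eta_\eps$. Together with
\eqref{eq:F}, this shows that
\[
 \int F_{\ww}\dd\eta\le2\int_{B'}\|\ww-g\|\dd\varrho .
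\]
The right-hand side can be made arbitrarily small, because $\mathrm C_c$ is
dense in $L^1(B',\varrho)$. Thus $F_{\ww}=0$ $\eta$-a.e. Letting $R$ and $S$
range over the positive rationals, we find that $\eta$-a.e.\ curve satisfies
$\sfy(S)=\sfy(0)+\int_0^S\ww(\sfy(s))\dd s$ for all rational $S>0$, and hence,
by continuity, for all $S\in\I$.
\end{proof}

\section{The parametrized superposition principle}\label{s:main}

We now prove \cite[Thm.~5.1]{ARS25}. Its first part builds a solution from a
measure on curves, and its second part is the converse.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item Let $\eta\in\Prob(\Lip_k^\uparrow)$ satisfy
\begin{equation}\label{eq:int}
 \int\|\sfy(0)\|\dd\eta<\infty,\qquad
 \int_{\ev^{-1}(Q_T)}\|\sfx'\|\dd\etaL<\infty\quad\text{for all }T>0 .
\end{equation}
Then $\mu:=\ev_\sharp(\sft'\etaL)$ and $\nnu:=\ev_\sharp(\sfx'\etaL)$ form a
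$\Prob_1$-solution whose initial datum is the law of $\sfx(0)$, and
$|(\mu,\nnu)|\le\ev_\sharp(\|\sfy'\|\etaL)$.

\item Let $(\mu,\nnu)$ be a $\Prob_1$-solution with initial datum $\mu_0$, and
let $(\mu,\bar\nnu)=\theta(\mu,\nnu)$ be a minimal pair induced by it. Let
$\varrho$ be a measure with $k^{-1}\varrho\le|(\mu,\nnu)|\le k\varrho$ for some
$k\ge1$, and let $\ww=(\tau,\vv)$ be a bounded Borel field with
$(\mu,\nnu)=\ww\varrho$. Then there exists $\eta\in\Prob(\Lip_k^\uparrow)$,
concentrated on solutions of
\begin{equation}\label{eq:ODE}
 \sfy'(s)=\ww(\sfy(s))\quad\text{for a.a.~}s\in\I,\qquad
 \sfy(0)\in\{0\}\times\spt\mu_0,
\end{equation}
such that $(\ev_0)_\sharp\eta=\delta_0\otimes\mu_0$ and
\begin{equation}\label{eq:rep}
 \mu=\ev_\sharp(\sft'\etaL),\qquad
 \bar\nnu=\ev_\sharp(\sfx'\etaL),\qquad
 |(\mu,\bar\nnu)|=\ev_\sharp(\|\sfy'\|\etaL),\qquad
 \theta\varrho=\ev_\sharp\etaL .
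\end{equation}
If $\varrho=|(\mu,\nnu)|$, then $\eta$ is concentrated on $\ArcLip$ and
$|(\mu,\bar\nnu)|=\ev_\sharp\etaL$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Every $\sfy\in\Lip_k^\uparrow$ has $\sft'\ge0$ and
$\int_{\{\sft\le T\}}\sft'\dd s=T$. By \eqref{eq:int}, $\sfy'$ is therefore
$\etaL$-integrable on $\ev^{-1}(Q_T)$. So $(\mu,\nnu)=\ev_\sharp(\sfy'\etaL)$
is well defined, $\mu\ge0$, and $|(\mu,\nnu)|\le\ev_\sharp(\|\sfy'\|\etaL)$ is
finite on each $Q_T$. If $\varphi\in\mathrm C^1_c(\R^{d+1})$, then
$\varphi(\sfy(s))=0$ for large $s$, and
\[
 \int\nabla\varphi\cdot\mathrm d(\mu,\nnu)
 =\int\!\!\int_0^\infty(\varphi\circ\sfy)'(s)\dd s\dd\eta
 =-\int\varphi(0,\sfx(0))\dd\eta ,
\]
which is \eqref{eq:weak}.

(2) Put $\bar\varrho:=\theta\varrho$, so that
$(\mu,\bar\nnu)=\ww\bar\varrho$ and
$\Div(\ww\bar\varrho)=\delta_0\otimes\mu_0$. We have $\tau\ge0$ and
$k^{-1}\le\|\ww\|\le k$ $\bar\varrho$-a.e., and $\bar\varrho(Q_T)<\infty$ by
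Lemma~\ref{l:min}. Proposition~\ref{p:key} provides $\eta\in\Prob(\Lip_k)$,
with initial law $\delta_0\otimes\mu_0$ and concentrated on solutions of
\eqref{eq:ODE}, such that
\[
 m_\eta=\lambda\bar\varrho\qquad\text{for a Borel function }0\le\lambda\le1 .
\]
In particular, $\eta$-a.e.\ curve has $\sft(0)=0$ and $\sft'=\tau(\sfy)\ge0$
a.e. Moreover,
\[
 \int\Leb(\{s:\sft(s)\le T\})\dd\eta=m_\eta(Q_T)\le\bar\varrho(Q_T)<\infty
 \qquad\text{for all }T>0 .
\]
Hence $\sft$ is unbounded for $\eta$-a.e.\ curve, that is,
$\eta\in\Prob(\Lip_k^\uparrow)$. The same estimate gives \eqref{eq:int}, since
$\sfx'$ is bounded and $\mu_0\in\Prob_1(\R^d)$. By part (1) and
\eqref{eq:push},
\[
 \ev_\sharp(\sfy'\etaL)=\ww\,m_\eta=\lambda(\mu,\bar\nnu)
\]
satisfies \eqref{eq:weak}. Lemma~\ref{l:min} now forces $\lambda=1$
$|(\mu,\bar\nnu)|$-a.e., hence $\bar\varrho$-a.e. Thus $m_\eta=\bar\varrho$,
and \eqref{eq:rep} follows from \eqref{eq:push}. If $\varrho=|(\mu,\nnu)|$,
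then $\|\ww\|=1$ $m_\eta$-a.e., so $\|\sfy'\|=1$ $\etaL$-a.e.
\end{proof}

\begin{remark}
In \cite[Thm.~5.1]{ARS25} the last identity of \eqref{eq:rep} is printed
without the factor $\theta$, which does appear in \cite[Thm.~4.7]{ARS25}. The
two forms agree when $(\mu,\nnu)$ is minimal. Otherwise the factor is needed:
by \eqref{eq:push}, $m_\eta=\varrho$ would imply
$(\mu,\bar\nnu)=\ww\varrho=(\mu,\nnu)$.
\end{remark}

\subsection{Further properties of the representing measure}
We keep the notation of Theorem~\ref{t:main}(2). The solution of the augmented
continuity equation constructed in \cite[Thm.~4.7]{ARS25} can now be read off
from $\eta$. Let $\pi(s,z):=z$.

\begin{corollary}\label{c:aug}
The curve $\sigma_s:=(\ev_s)_\sharp\eta$ is $k$-Lipschitz in
$(\Prob_1(\R^{d+1}_+),W_1)$. The measures $\sigma:=\Leb\otimes\sigma_s$ and
$(\sigma^0,\boldsymbol\sigma):=(\ww\circ\pi)\sigma$ solve
\[
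 \partial_s\sigma+\partial_t\sigma^0+\dive\boldsymbol\sigma=0,\qquad
 \sigma^0\ge0,\qquad\sigma_0=\delta_0\otimes\mu_0 ,
\]
and their marginals are $\pi_\sharp\sigma=\theta\varrho$ and
$\pi_\sharp(\sigma^0,\boldsymbol\sigma)=(\mu,\bar\nnu)$. They are finite on
each $\I\times Q_T$, and
$k^{-1}\sigma\le|(\sigma^0,\boldsymbol\sigma)|\le k\sigma$.
\end{corollary}

\begin{proof}
The coupling $(\ev_s,\ev_{s'})_\sharp\eta$ gives the Lipschitz bound. For
$\varphi\in\mathrm C^1_c(\R^{d+2})$, integrating
\[
 \int_0^\infty(\partial_s\varphi+\ww\cdot\nabla_z\varphi)(s,\sfy(s))\dd s
 =-\varphi(0,\sfy(0))
\]
with respect to $\eta$ gives the equation. The other assertions follow from
$\pi_\sharp\sigma=m_\eta=\theta\varrho$ and the bounds on $\tau$ and $\ww$.
\end{proof}

The loop-removal argument of \cite[Thm.~5.3]{ARS25} also reduces to
Lemma~\ref{l:min}.

\begin{corollary}\label{c:inj}
The measure $\eta$ is concentrated on injective curves.
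\end{corollary}

\begin{proof}
Fix rationals $0<q<S$ and set
\[
 a(\sfy):=\min\{s\in[0,q]:\sfy(s)\in\sfy([q,S])\},\qquad
 b(\sfy):=\max\{s\in[0,S]:\sfy(s)=\sfy(a(\sfy))\}\ge q.
\]
Both maps are Borel: $a$ is lower semicontinuous, and $b$ is an upper
semicontinuous function of the pair $(a(\sfy),\sfy)$. The measure
$m':=\int\sfy_\sharp(\mathbf 1_{[a(\sfy),b(\sfy)]}\Leb)\dd\eta$ is at most
$m_\eta$, so $m'=\lambda m_\eta$ with $0\le\lambda\le1$. For
$\varphi\in\mathrm C^1_c(\R^{d+1})$,
\[
 \int\nabla\varphi\cdot\ww\dd m'
 =\int\big[\varphi(\sfy(b(\sfy)))-\varphi(\sfy(a(\sfy)))\big]\dd\eta=0 .
\]
Thus $(1-\lambda)(\mu,\bar\nnu)$ satisfies \eqref{eq:weak}, and
Lemma~\ref{l:min} gives $m'=0$. Hence $\eta$-a.e.\ curve has $a(\sfy)=q$ for
all rationals $0<q<S$. Such a curve is injective, because
$\sfy(s_1)=\sfy(s_2)$ with $s_1<q<s_2<S$ would give $a(\sfy)\le s_1<q$.
\end{proof}

\section{Superposition by BV curves}\label{s:BV}

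It remains to describe the curves of Theorem~\ref{t:main} as functions of the
physical time $t$. We first recall the objects that enter the statement, from
\cite[Sec.~6]{ARS25}.

\subsection{Augmented BV curves}
Give $\cZ:=\I\times[0,1]$ the lexicographic order and the order topology. The
space $\ABV=\ABV(\cZ;\R^d)$ consists of the continuous maps
$\sfu\colon\cZ\to\R^d$ that have finite variation on each ordered set
$[0,T]\times[0,1]$, and for which every $\sfu(t,\cdot)$ is Lipschitz with
constant speed $\ell_\sfu(t)$. The set of transition times
$\mathfrak J_\sfu:=\{t:\ell_\sfu(t)>0\}$ is countable. The curve
$\sfu(\cdot,0)$ has locally bounded variation, and we write the nonatomic part
of its derivative as
\[
 \partial^{\mathrm L}_t\sfu\,\Leb+\partial^{\mathrm C}_t\sfu,
 \qquad\partial^{\mathrm C}_t\sfu\perp\Leb .
\]

Let $L_\sfu(t,r)$ be the variation of the graph map
$(t',r')\mapsto(t',\sfu(t',r'))$ between $(0,0)$ and $(t,r)$. This function is
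nondecreasing, continuous and unbounded, so it maps the connected space $\cZ$
onto $\I$. The \emph{arclength parametrization} of the graph is the curve
$\sfy=\mathscr T(\sfu)\in\ArcLip$ determined by
\begin{equation}\label{eq:T}
 \sfy(L_\sfu(t,r))=(t,\sfu(t,r))\qquad\text{for all }(t,r)\in\cZ .
\end{equation}
By definition, $\ABV$ carries the topology induced by $\mathscr T$, and the
vector measure associated with $\sfu$ is
$\vartheta_\sfu:=\sfy_\sharp(\sfy'\Leb)$, where $\sfy=\mathscr T(\sfu)$.

\subsection{The BV representation}
The next statement contains \cite[Thm.~6.5]{ARS25}.

\begin{theorem}\label{t:BV}
Let $(\mu,\nnu)$ be a minimal $\Prob_1$-solution with initial datum $\mu_0$,
and let $\ww=(\tau,\vv)$ be a bounded Borel density of $(\mu,\nnu)$ with
respect to $\varrho:=|(\mu,\nnu)|$. Let $\vv^a$ and $\vv^\perp$ be Borel fields
with $\nnu^a=\vv^a\mu$ and $\nnu^\perp=\vv^\perp|\nnu^\perp|$. Then there is a
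Borel probability measure $\widehat\eta$ on $\ABV$ such that
\begin{equation}\label{eq:BVrep}
 (\mu,\nnu)=\int\vartheta_\sfu\dd\widehat\eta(\sfu),\qquad
 |(\mu,\nnu)|=\int|\vartheta_\sfu|\dd\widehat\eta(\sfu).
\end{equation}
Moreover, $\widehat\eta$-a.e.\ $\sfu$ satisfies $\sfu(0,0)\in\spt\mu_0$ and
\begin{subequations}
\begin{align}
 \partial^{\mathrm L}_t\sfu(t)
 &=\frac{\vv}{\tau}(t,\sfu(t,r))=\vv^a(t,\sfu(t,r))
 &&\text{for a.a.~$t$ and all $r$},\label{eq:L}\\
 \partial^{\mathrm C}_t\sfu
 &=\vv(\cdot,\sfu(\cdot,r))\,|\partial^{\mathrm C}_t\sfu|
  =\vv^\perp(\cdot,\sfu(\cdot,r))\,|\partial^{\mathrm C}_t\sfu|
 &&\text{for all $r$},\label{eq:C}\\
 \partial_r\sfu(t,r)&=\vv^\perp(t,\sfu(t,r))\,\ell_\sfu(t)
 &&\text{for all $t\in\mathfrak J_\sfu$ and a.a.~$r$},\label{eq:J}
\end{align}
\end{subequations}
and every transition is a true jump: $\sfu(t,0)\ne\sfu(t,1)$ for
$t\in\mathfrak J_\sfu$.
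\end{theorem}

\begin{proof}
Let $\eta\in\Prob(\ArcLip)$ be given by Theorem~\ref{t:main}(2) with
$\theta\equiv1$, so that $m_\eta=\varrho$.

\STEP{1: the change of variable.}
For $\sfy=(\sft,\sfx)\in\ArcLip$ and $t\in\I$, the set $\sft^{-1}(t)$ is a
nonempty compact interval $[s^-(t),s^+(t)]$. Define
\[
 h(t,r):=(1-r)s^-(t)+rs^+(t),\qquad\sfu=\mathscr S(\sfy):=\sfx\circ h .
\]
The map $h\colon\cZ\to\I$ is nondecreasing and onto, hence continuous. The
graph map of $\sfu$ is $\sfy\circ h$, and its variation up to $(t,r)$ equals
that of $\sfy$ on $[0,h(t,r)]$, namely $h(t,r)$. Also, $\sfu(t,\cdot)$ has
constant speed $s^+(t)-s^-(t)$. Thus $\sfu\in\ABV$, $L_\sfu=h$, and
$\mathscr T(\mathscr S(\sfy))=\sfy$ by \eqref{eq:T}. In particular $\mathscr S$
is continuous, and we set $\widehat\eta:=\mathscr S_\sharp\eta$.

For $\eta$-a.e.\ $\sfy$ we have
$\vartheta_{\mathscr S(\sfy)}=\ww\,\sfy_\sharp\Leb$ and
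$|\vartheta_{\mathscr S(\sfy)}|=\sfy_\sharp\Leb$. Integrating in $\sfy$ gives
\eqref{eq:BVrep}. The initial condition holds because $\sfu(0,0)=\sfx(0)$, and
the assertion on jumps follows from Corollary~\ref{c:inj}.

\STEP{2: the transitions.}
Since $\mu=\tau\varrho$, we have $\nnu^a=\mathbf 1_{\{\tau>0\}}\vv\varrho$ and
$\nnu^\perp=\mathbf 1_{\{\tau=0\}}\vv\varrho$. Hence, at $\varrho$-a.e.\ point,
\begin{equation}\label{eq:alt}
 \text{either}\quad\tau>0,\ \ \vv^a=\vv/\tau,\qquad
 \text{or}\quad\tau=0,\ \ \|\vv\|=1,\ \ \vv^\perp=\vv .
\end{equation}
As $m_\eta=\varrho$, $\eta$-a.e.\ curve solves \eqref{eq:ODE} and satisfies
\eqref{eq:alt} at $\sfy(s)$ for a.a.\ $s$. Fix such a curve and let
$\sfu=\mathscr S(\sfy)$. If $t\in\mathfrak J_\sfu$, then $\tau(\sfy)=\sft'=0$
a.e.\ in $[s^-(t),s^+(t)]$, so $\sfx'=\vv^\perp(\sfy)$ a.e.\ there. Composing
with the affine map $h(t,\cdot)$ gives \eqref{eq:J}.

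\STEP{3: the nonatomic part.}
Let $G(t):=(t,\sfu(t,0))=\sfy(s^-(t))$. For $t_1<t_2$ we have
$\sft^{-1}([t_1,t_2))=[s^-(t_1),s^-(t_2))$, whence
\[
 G(t_2)-G(t_1)=\int_{\sft^{-1}([t_1,t_2))}\ww(\sfy(s))\dd s .
\]
So the derivative of $G$ is the measure $\sft_\sharp(\ww(\sfy)\Leb)$. The atoms
of $\sft_\sharp\Leb$ are exactly the points of $\mathfrak J_\sfu$; let $\beta$
be its restriction to $\I\setminus\mathfrak J_\sfu$. Whenever
$\sft(s)\notin\mathfrak J_\sfu$ we have $\sfy(s)=G(\sft(s))$. Consequently,
\eqref{eq:alt} holds at $G(t)$ for $\beta$-a.a.\ $t$, and the nonatomic part of
the derivative of $G$ is $(\ww\circ G)\beta$. In components,
\[
 \Leb=(\tau\circ G)\,\beta,\qquad
 \partial^{\mathrm L}_t\sfu\,\Leb+\partial^{\mathrm C}_t\sfu
 =(\vv\circ G)\,\beta .
\]
By the first identity, $\Leb\ll\beta$, the set $N:=\{\tau\circ G=0\}$ is
$\Leb$-negligible, and $\beta=(\tau\circ G)^{-1}\Leb$ outside $N$. The
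uniqueness of the Lebesgue decomposition in the second identity then yields
\[
 \partial^{\mathrm L}_t\sfu=\frac{\vv}{\tau}\circ G,\qquad
 \partial^{\mathrm C}_t\sfu=(\vv\circ G)\,\mathbf 1_N\beta,\qquad
 |\partial^{\mathrm C}_t\sfu|=\mathbf 1_N\beta .
\]
Finally, $G(t)=(t,\sfu(t,r))$ for all $r$ when $t$ lies outside the countable
set $\mathfrak J_\sfu$. In view of \eqref{eq:alt}, this proves \eqref{eq:L} and
\eqref{eq:C}.
\end{proof}

\begin{remark}
If $\nnu\ll\mu$, minimality is automatic and $\tau>0$ $\varrho$-a.e. In the
proof above $\mathfrak J_\sfu$ is then empty and $\beta(N)=0$, so
$\sfu(\cdot,0)$ is a locally absolutely continuous solution of
$\dot\gamma=\vv^a(t,\gamma)$. The classical superposition principle in
$\Prob_1(\R^d)$ is thus recovered as a special case.
\end{remark}

\end{document}
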